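\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Tv}{T^{\mathrm{v}}}

\title{Lagrangian correspondences between symmetric products via vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Perutz, surgery along a circle in a closed surface gives rise to a Lagrangian correspondence between symmetric products. We give a short proof which makes no use of Hilbert schemes, compactified Jacobians or vanishing cycles.

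We view the symmetric product as a moduli space of vortices which are flat on a neck around the circle. When the neck is infinitely long, the holonomy generates a circle action whose reduced space is the symmetric product of the surgered surface. The correspondence is obtained from this reduction by symplectic parallel transport.
\end{abstract}

\maketitle

\section{Introduction}

The Lagrangian matching invariants of broken fibrations \cite{P1}, and the Floer groups of three--manifolds studied by Lekili \cite{Lek}, rest on one geometric fact, Theorem A of \cite{P1}. Suppose that $\bar\Sigma$ is obtained from a closed surface $\Sigma$ by surgery along a circle $L$. Then, for K\"ahler forms in suitable classes, $\sym^n(\Sigma)$ contains a hypersurface whose characteristic foliation is a circle bundle with reduced space $\sym^{n-1}(\bar\Sigma)$. The graph of the reduction is a Lagrangian correspondence $\widehat V_L$, canonical up to Hamiltonian isotopy.

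In this paper we derive the theorem from the abelian vortex equations, using a Laurent expansion and the implicit function theorem. For a non-separating circle the statement we prove is that of \cite{P1}. For a separating circle the cohomology class prescribed there is impossible in general (Proposition \ref{counter}), and we prove the theorem for corrected classes, which exist for all values of the parameters. We then deduce the version for families over $S^1$.

\subsection{Relation to the Hilbert scheme construction}
The only earlier proof known to us is Perutz's. It degenerates $\Sigma$ to a nodal curve and passes to the relative Hilbert scheme of Donaldson and Smith \cite{DS}. One needs Ran's local equations \cite{Ran} for this space, a description of its critical locus, and K\"ahler forms drawn from the compactified Picard fibration. The correspondence is then a Morse--Bott vanishing cycle, whose invariance comes from a deformation theorem for fibred coisotropic submanifolds.

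None of these ingredients appears below, and none of our families has a singular fibre. Apart from textbook material, the proof of Theorem A quotes only the solvability of the Kazdan--Warner equation. We do not compare our correspondence with the vanishing cycle.

\subsection{Relation to Seiberg--Witten theory}
Donaldson \cite{Don} and Perutz \cite[Section 1.5]{P1} point out that monopoles on a three-dimensional cobordism should define a correspondence between vortex moduli spaces. Nguyen \cite{Ngu} and Lee \cite{Lee} obtain Lagrangian immersions in this way. Theorem A asks for an embedding and a circle bundle, and to get them we stay in two dimensions.

\subsection{Relation to flat connections and to earlier work on vortices}
Our circle action is an abelian counterpart of Goldman's twist flow \cite{Gol}, as used by Jeffrey and Weitsman \cite{JW}. Section 2 adapts known material to an area form which is allowed to vanish. The identification of vortices with divisors follows Bradlow \cite{Bra}. The K\"ahler class is due to Manton and Nasir \cite{MN} (see also \cite{P2}), and the symplectic connection over the space of complex structures to Salamon \cite{Sal}. Vortices on degenerating curves are studied in \cite{MT,Ven}, and vortices with holonomy at punctures in \cite{BB}. The use of the reciprocal of the neck-length as a smooth coordinate is borrowed from the gluing theory of holomorphic curves \cite{FOOO}.

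\subsection{Outline of the construction}
There are three stages.
\begin{enumerate}
\item[(I)] Vortices on $\bar\Sigma$, together with a holonomy $\alpha$ and a gluing angle, form a symplectic manifold $U_0$. Rotating the angle is a Hamiltonian circle action, and the level set $V=\{\alpha=\frac12\}$ reduces to $\sym^{n-1}(\bar\Sigma)$.
\item[(II)] A neck of length $1/\epsilon$ amounts to an explicit extra term in the Cauchy--Riemann equation on $\bar\Sigma$. This deforms $U_0$ smoothly into manifolds $U_\epsilon$ which embed symplectically in $\sym^n(\Sigma)$.
\item[(III)] Parallel transport carries $V$ into $U_\epsilon$, and from there to the given complex structures and K\"ahler forms.
\end{enumerate}

\subsubsection*{Navigation}
Section 2 is preparatory. Theorem A is stated and proved in Section 3, and its parametric version, Theorem B, in Section 4. The appendix concerns separating circles only.

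\section{Symplectic geometry of vortices}

\subsection{Parallel transport}
Let $\pi\colon\mathcal M\to[0,1]\times B$ be a submersion, where $B$ is a point or an interval, and write $(y,b)$ for the coordinates on the base. Let $\Omega$ be a closed two--form on $\mathcal M$ which is non-degenerate on the fibres. There is a unique lift $Z$ of $\partial_y$ which is $\Omega$--orthogonal to the fibres. Its time-one flow $\Phi$ is {\bf parallel transport}. It is defined on an open subset of $\pi^{-1}(\{0\}\times B)$, and on all of it if $\pi$ is proper.

\begin{Lem}\label{transport}
We have $\Phi^*\Omega=\Omega+dH\wedge db$ for some function $H$. In particular, $\Phi$ is symplectic on each fibre.
\end{Lem}
\begin{proof}
The one--form $\Omega(Z,\cdot)$ vanishes on $Z$ and on the fibres, so it equals $K\,db$ for a function $K$. Hence $\mathcal L_Z\Omega=dK\wedge db$. Take $H$ to be the integral of $K$ along the flow, which preserves $b$.
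\end{proof}

\subsection{Vortices}\label{vortices}
Let $C$ be a closed, connected, oriented surface. As usual, $\eta\in H^2(\sym^k(C))$ is dual to the divisor $q+\sym^{k-1}(C)$, for $q\in C$, and $\theta$ is the pullback of the theta class by the Abel--Jacobi map.

Fix a hermitian line bundle $E\to C$ of degree $k\geq0$, a number $t>0$, and smooth two--forms $\nu$ and $\sigma$ such that
\[ \nu\geq 0,\qquad \nu\not\equiv0,\qquad s:=\int_C\sigma-tk>0. \]
For a unitary connection $A$ put $c(A)=\frac{\ii}{2\pi}F_A$. We consider pairs $(A,\phi)$, with $\phi$ a section of $E$, satisfying
\begin{equation}\label{moment}
 t\,c(A)+|\phi|^2\nu=\sigma .
\end{equation}
Thus $\int|\phi|^2\nu=s$. Write tangent vectors to the space of all pairs as $(a,\varphi)$, where $a$ is a real one--form and $A$ varies by $-2\pi\ii a$. This space carries the constant two--form
\begin{equation}\label{form}
 \Omega\big((a,\varphi),(a',\varphi')\big)=t\int_C a\wedge a'+\frac1\pi\int_C\imag(\bar\varphi\varphi')\,\nu .
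\end{equation}
A real function $\xi$ generates the gauge transformations $e^{2\pi\ii y\xi}$, with velocity $(d\xi,2\pi\ii\xi\phi)$. By Stokes' theorem, for any tangent vector $v$,
\begin{equation}\label{ham}
 \Omega\big((d\xi,2\pi\ii\xi\phi),v\big)=-\int_C\xi\;\partial_v\big(t\,c(A)+|\phi|^2\nu\big).
\end{equation}

A complex structure $j$ on $C$ defines a complex structure $J(a,\varphi)=(*a,\ii\varphi)$ which preserves $\Omega$. It also complexifies the gauge action: a real function $u$ sends $(A,\phi)$ to $(A+2\pi\ii *du,\,e^{2\pi u}\phi)$. This preserves the equation $\dbar_A\phi=0$, and turns the left-hand side of \eqref{moment} into
\begin{equation}\label{KWeq}
 t\,c(A)-t\,d{*}du+e^{4\pi u}|\phi|^2\nu .
\end{equation}
The linearisation $Pu=-t\,d{*}du+4\pi u|\phi|^2\nu$ is elliptic, symmetric and positive, hence invertible. So \eqref{moment} is cut out transversely. The gauge action on its solutions is free, and the quotient $X$ is a Hilbert manifold (we use $L^2_2$ pairs and $L^2_3$ gauge transformations). By \eqref{ham}, $\Omega$ descends to a closed form on $X$. \emph{Neither $X$ nor $\Omega$ depends on $j$.}

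We need the following theorem of Kazdan and Warner \cite[Section 10]{KW}: \emph{if $h$ and $w$ are smooth two--forms on a closed connected Riemann surface, with $h\geq0$, $h\not\equiv0$ and $\int w>0$, then $-d{*}du+e^uh=w$ has a unique smooth solution $u$.}

\begin{Prop}\label{vortex}
The equation $\dbar_A\phi=0$ cuts out a submanifold $M_j\subset X$ transversely. The divisor of $\phi$ defines a diffeomorphism $M_j\to\sym^k(C,j)$, under which $\Omega$ becomes a K\"ahler form in the class $s\eta+t\theta$.
\end{Prop}
\begin{proof}
\emph{Transversality.} The linearised equation is $D(a,\varphi)=\dbar_A\varphi-2\pi\ii a^{0,1}\phi$. By Serre duality, a functional annihilating its image is a holomorphic section $\zeta$ of $K_C\otimes E^{-1}$ with $\zeta\phi=0$. Hence $D$ is onto. Since $D$ kills infinitesimal complex gauge transformations and $P$ is invertible, $D$ remains onto on the vectors tangent to \eqref{moment}.

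\emph{The divisor map.} The holomorphic pairs with a given divisor form one complex gauge orbit. By \eqref{KWeq} and the Kazdan--Warner theorem, this orbit contains exactly one point of $M_j$. So the divisor map is bijective. It is smooth, because in a local holomorphic frame the power sums of the zeros are contour integrals.

The function $\varphi/\phi$ identifies $\ker D$ with the space of functions which are smooth apart from poles bounded by the divisor of $\phi$. The derivative of the divisor map takes principal parts. It is therefore complex linear and onto, and its kernel consists of the infinitesimal complex gauge transformations. As $P$ is invertible, a complement to this kernel is the complex subspace of those $v\in\ker D$ for which both $v$ and $Jv$ are tangent to \eqref{moment}, and this subspace represents $TM_j$. Thus the divisor map is a diffeomorphism and $\Omega$ has type $(1,1)$. Moreover,
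\[ \Omega(v,Jv)=t\|a\|^2+\frac1\pi\int_C|\varphi|^2\nu . \]
If this vanishes then $a=0$, so $\varphi$ is holomorphic and zero on an open set, and $v=0$.

\emph{The class.} Fix a connection $A_0$ and use the Coulomb gauge $A=A_0-2\pi\ii(h+*df)$, with $h$ harmonic. The class of $h$ in $H^1(C;\R)/H^1(C;\Z)$ is the Abel--Jacobi image. The first term of \eqref{form} reduces to $t\int h\wedge h'$, which represents $t\theta$. The vortices in Coulomb gauge, modulo harmonic gauge transformations equal to $1$ at $q$, form a circle bundle over $M_j$, with connection form $\lambda(a,\varphi)=\frac1{2\pi s}\int\imag(\bar\phi\varphi)\nu$ of period one. The second term of \eqref{form} is $s\,d\lambda$. Now $d\lambda$ represents the Chern class of the line bundle whose sections are the functions of weight one on the circle bundle. One such function is $\phi(q)$, with divisor $q+\sym^{k-1}(C)$. So $[d\lambda]=\eta$.
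\end{proof}

When $j$ varies smoothly, transversality makes the $M_j$ the fibres of a submersion. This is proper, because its fibres are compact and connected. It is the relative symmetric product, and it carries the closed form $\Omega$ pulled back from $X$. If $C$ is disconnected, we apply all this to each component and take the product.

\section{Lagrangian correspondences}

\subsection{The statement}
Let $\Sigma$ be a closed, connected, oriented surface and $L\subset\Sigma$ an embedded circle. To perform surgery on $L$, one identifies a neighbourhood of it with the annulus
\[ \{(x_+,x_-)\in\C^2: x_+x_-=\tfrac12,\ r_\pm<2\},\qquad x_\pm=r_\pm e^{\ii\vartheta_\pm}, \]
so that $L=\{r_+=r_-\}$. One then replaces the neck $N=\{r_+\leq1,\ r_-\leq1\}$ by the discs $D_\pm=\{r_\pm\leq1\}$. Thus
\[ \Sigma=\Sigma_0\cup N,\qquad \bar\Sigma=\Sigma_0\cup D_+\cup D_-. \]
The annulus is part of the definition of $\bar\Sigma$, and we keep it fixed.

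\begin{Defn}\label{match}
Let $n\geq1$ and $s,t>0$. If $\bar\Sigma$ is connected, the {\bf matching class} on $\sym^{n-1}(\bar\Sigma)$ is $s\eta+t\theta$. If $\bar\Sigma$ has two components $C_\pm\supset D_\pm$, a class is {\bf matching} if there are $m\in\R$ and $t'\in(0,t]$ such that its restriction to each $\sym^{n_+}(C_+)\times\sym^{n_-}(C_-)$ is
\[ s_+\eta_++s_-\eta_-+t\theta,\qquad\text{where}\quad s_\pm=\tfrac s2\pm\big(m-\tfrac{t'}2(n_+-n_-)\big)>0 . \]
\end{Defn}

Matching classes always exist: take $m=0$ and $t'$ small.

\begin{ThmA}
Let $n\geq1$ and $s,t>0$, and let $j$ and $\bar j$ be any positively oriented complex structures on $\Sigma$ and $\bar\Sigma$. Let $\omega$ be a K\"ahler form on $\sym^n(\Sigma)$ in the class $s\eta+t\theta$, and $\bar\omega$ a K\"ahler form on $\sym^{n-1}(\bar\Sigma)$ in a matching class. Then there is a Lagrangian submanifold
\[ \widehat V_L\subset\big(\sym^n(\Sigma)\times\sym^{n-1}(\bar\Sigma),\ \omega\oplus-\bar\omega\big) \]
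with the following properties:
\begin{enumerate}
\item[(i)] its projection to $\sym^n(\Sigma)$ is an embedding;
\item[(ii)] its projection to $\sym^{n-1}(\bar\Sigma)$ is a circle bundle.
\end{enumerate}
The construction is canonical up to Hamiltonian isotopy through Lagrangians with these properties, and can be made to depend smoothly on $(j,\bar j,\omega,\bar\omega)$. For $n=1$ we have $\widehat V_L=L$.
\end{ThmA}

When $n=1$ the circle $L$ has all the required properties, so assume $n\geq2$. If $L$ is non-separating, put $m=0$. If $L$ separates, we assume in this section that $t'=t$. The one extra term needed when $t'<t$ is supplied in Section \ref{small}.

We choose the following on the model annulus and discs, once for all surfaces:
\begin{itemize}
\item a rotation-invariant two--form $\nu_\pm\geq0$ of integral $1$, supported in $1<r_\pm<2$ and given by the same formula for both signs;
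\item a positive function $\varrho(r)$, constant near $0$ and equal to $r$ for $r\geq\frac12$;
\item a cutoff function $\chi(r)$, equal to $0$ near $[0,\frac12]$ and to $1$ near $r=1$.
\end{itemize}
Put
\[ \nu=\nu_++\nu_-,\qquad \sigma=\sum_\pm\Big(\frac{s+nt}2\pm m\Big)\nu_\pm . \]
Let $X\supset M_j$ be the spaces of Section \ref{vortices} for $(\Sigma,\nu,\sigma)$ in degree $n$. Then $\Omega|M_j$ has class $s\eta+t\theta$, and every connection occurring in $X$ is flat on $N$.

\subsection{A Hamiltonian circle action}
Let $\bar E\to\bar\Sigma$ be a hermitian line bundle of degree $n-1$, with unit sections $e_\pm$ over $D_\pm$. (If $L$ separates, take one bundle for each bidegree $(n_+,n_-)$, and form disjoint unions in what follows.) For $\alpha\in\R$ put $\alpha_+=\alpha$ and $\alpha_-=1-\alpha$. Call a connection {\bf $\alpha$--standard} if, over $D_\pm$ and in the frame $e_\pm$, it equals
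\[ d+\ii\alpha_\pm *d\log\varrho(r_\pm), \]
where $*$ refers to the coordinate $x_\pm$. Such a connection makes $\varrho^{\alpha_\pm}e_\pm$ holomorphic, and equals $d+\ii\alpha_\pm d\vartheta_\pm$ for $\frac12\leq r_\pm\leq1$. On $D_\pm$ it has $c(A)=-\alpha_\pm\kappa_\pm$, where $\kappa_\pm=\frac1{2\pi}d{*}d\log\varrho$ has compact support and integral $1$. Set
\[ \bar\sigma_\alpha=\sigma-t(\alpha_+\kappa_++\alpha_-\kappa_-), \]
and let $\bar X_\alpha$ be the space of Section \ref{vortices} for $(\bar\Sigma,\bar E,\nu,\bar\sigma_\alpha)$.

We have $\int\bar\sigma_\alpha-t(n-1)=s$, and in the separating case $\int_{C_\pm}\bar\sigma_{1/2}-tn_\pm=s_\pm$. Hence Proposition \ref{vortex} applies for $\alpha$ in some open interval $I\subset(0,1)$ centred at $\frac12$. We write $\bar M_{\bar j}\subset\bar X_{1/2}$ for the vortex moduli space. On it, $\Omega$ represents the matching class.

Let $\mathcal C$ be the space of triples $(\alpha,A,\psi)$, where $\alpha\in I$, $A$ is $\alpha$--standard, and $t\,c(A)+|\psi|^2\nu=\bar\sigma_\alpha$. Let $\mathcal G$ be the group of gauge transformations which are constant on each of $D_+$ and $D_-$, and $\mathcal G_0$ the subgroup for which the two constants agree. Every solution of the last equation can be made $\alpha$--standard by a gauge transformation, by the Poincar\'e lemma on the discs, and this transformation is unique up to $\mathcal G$. So $\mathcal C/\mathcal G=\bigcup_{\alpha\in I}\bar X_\alpha$, and
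\[ \mathcal X:=\mathcal C/\mathcal G_0\ \xrightarrow{\ p\ }\ \bigcup_{\alpha\in I}\bar X_\alpha \]
is a principal bundle with group $\mathcal G/\mathcal G_0=S^1$.

If $\xi$ takes the constant values $\xi_\pm$ on $D_\pm$, then on $\mathcal C$ the right-hand side of \eqref{ham} is $t(\xi_+-\xi_-)\,d\alpha(v)$. Hence $\Omega$ descends to $\mathcal X$, and the generator $R$ of the circle action satisfies
\begin{equation}\label{circle}
 \Omega(R,\cdot)=t\,d\alpha .
\end{equation}
Now choose a complex structure $\bar j_0$ on $\bar\Sigma$ for which $x_\pm$ is holomorphic on $D_\pm$, and put
\[ U_0=\{\dbar_A\psi=0\}\subset\mathcal X,\qquad V=U_0\cap\{\alpha=\tfrac12\}. \]

\begin{Lem}\label{model}
The manifold $U_0$ is cut out transversely, and $\Omega$ is non-degenerate on it. The map $p\colon V\to\bar M_{\bar j_0}$ is a circle bundle, and $\Omega|V=p^*\Omega$.
\end{Lem}
\begin{proof}
Proposition \ref{vortex} gives transversality for each fixed $\alpha$, so $U_0$ is a manifold and $\alpha\colon U_0\to I$ is a submersion. The claims about $V$ hold by construction. Suppose that $v\in TU_0$ is in the kernel of $\Omega|U_0$. Then $d\alpha(v)=0$ by \eqref{circle}. Next, $p_*v=0$, since the vortex moduli space in $\bar X_\alpha$ is symplectic. So $v$ is a multiple of $R$, and it vanishes by \eqref{circle} because $d\alpha\neq0$.
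\end{proof}

\subsection{Restoring the neck}
For $0<\epsilon<\frac12$ put $\tau=e^{-1/\epsilon}<\frac14$. Replace $N$ by the longer neck
\[ N_\tau=\{x_+x_-=\tau,\ r_\pm\leq1\}. \]
We identify $N_\tau$ with $N$ by a fixed smooth family of diffeomorphisms which preserve $\vartheta_\pm$, and which preserve $x_\pm$ near $r_\pm=1$. The complex structures $\bar j_0$ on $\Sigma_0$ and $x_\pm$ on $N_\tau$ then combine to give a complex structure $j_\epsilon$ on $\Sigma$.

Extend $\bar E|\Sigma_0$ to a bundle $E\to\Sigma$ by extending both frames $e_\pm$ over the neck, subject to
\[ e_\mp=e^{-\ii\vartheta_\pm}e_\pm . \]
Since $\vartheta_-=-\vartheta_+$ and $\alpha_++\alpha_-=1$, the two expressions $d+\ii\alpha_\pm d\vartheta_\pm$ define the same flat connection there. So an $\alpha$--standard connection $A$ determines a connection on $E$, which agrees with $A$ on $\Sigma_0$. In particular,
\[ \deg E=\int_{\Sigma_0}c(A)=(n-1)+\alpha_++\alpha_-=n. \]

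On the neck, $r_+^{\alpha_+}e_+$ is a holomorphic frame, and $r_-^{\alpha_-}e_-=\tau^{\alpha_-}x_+^{-1}\,r_+^{\alpha_+}e_+$. By separating the non-negative and negative powers in a Laurent series, we can write each holomorphic section over $N_\tau$ uniquely as
\begin{equation}\label{laurent}
 \phi=r_+^{\alpha_+}f_+(x_+)\,e_++r_-^{\alpha_-}f_-(x_-)\,e_-,
\end{equation}
with $f_\pm$ holomorphic on $D_\pm$. At either end of the neck, one of these terms extends over the disc and the other is a small tail. We now write an equation on $\bar\Sigma$ which builds in the tails.

Given $(\alpha,A,\psi)\in\mathcal C$, let $f_\pm$ be the Cauchy integral of $\psi/(\varrho^{\alpha_\pm}e_\pm)$ around $r_\pm=\frac12$. This is a holomorphic function on $r_\pm<\frac12$. On the annulus $\frac12\leq r_\pm\leq1$ in $D_\pm$, define the $A$--holomorphic section
\begin{equation}\label{tail}
 T_\pm\psi=\tau^{\alpha_\mp}\,x_\pm^{-1}f_\mp(\tau/x_\pm)\,r_\pm^{\alpha_\pm}e_\pm .
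\end{equation}
It is the term $r_\mp^{\alpha_\mp}f_\mp(x_\mp)e_\mp$ of \eqref{laurent}, written in the coordinate $x_\pm$. For $\epsilon\leq0$ put $T_\pm=0$. Let $U_\epsilon\subset\mathcal X$ be defined by the $\mathcal G_0$--equivariant equation
\begin{equation}\label{perturbed}
 \dbar_A\psi=\sum_\pm\dbar\chi(r_\pm)\cdot T_\pm\psi .
\end{equation}

\emph{This equation depends smoothly on $\epsilon$, including at $\epsilon=0$.} Indeed, by \eqref{tail}, $T_\pm$ is the product of $e^{-\alpha_\mp/\epsilon}$ with an integral operator whose kernel is smooth in all variables, including $\alpha$ and $\tau\in(-\frac14,\frac14)$. Both $e^{-\alpha_\mp/\epsilon}$ and $\tau$ extend smoothly by zero to $\epsilon\leq0$, because $\alpha_\mp>0$. The right-hand side of \eqref{perturbed} is a smooth form, so elliptic regularity applies to the solutions as usual.

\begin{Lem}\label{glue}
For $0<\epsilon<\frac12$ there is an injective map $G\colon U_\epsilon\to M_{j_\epsilon}$ with $G^*\Omega=\Omega$. This identity holds on any smooth family of solutions, even when $\epsilon$ and $\bar j_0$ vary.
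\end{Lem}
\begin{proof}
On $D_\pm$, equation \eqref{perturbed} says that $\psi-\chi T_\pm\psi$ is holomorphic. This section equals $\psi$ for $r_\pm\leq\frac12$. By Cauchy's formula, $f_\pm$ therefore extends over $D_\pm$, and
\begin{equation}\label{recover}
 \psi=\varrho^{\alpha_\pm}f_\pm e_\pm+\chi T_\pm\psi\qquad\text{on }D_\pm .
\end{equation}
Near $\partial D_\pm$ this is exactly \eqref{laurent}. So $\psi|\Sigma_0$ and \eqref{laurent} fit together to form a holomorphic section $\phi$ of $E$. Equation \eqref{moment} holds on $\Sigma_0$ by the definition of $\mathcal C$, and on the neck because all its terms vanish. This defines $G$.

On the discs and on the neck we have $\nu=0$, and the connection varies only by constant multiples of a single one--form. These regions contribute nothing to \eqref{form}. Thus $\Omega$ and $G^*\Omega$ are the same integral over $\Sigma_0$.

Suppose that two solutions have gauge-equivalent images. The holonomy around $L$ determines $\alpha\in(0,1)$, so the two values of $\alpha$ agree. The gauge equivalence is then constant on the neck. Extending it by this constant over both discs shows that the two bundles $\bar E$ are the same, and gives an element of $\mathcal G_0$. After applying this element we have the same $A$ and the same $\phi$. Then \eqref{laurent} gives the same $f_\pm$, and \eqref{recover} the same $\psi$.
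\end{proof}

\subsection{Proof of Theorem A}\label{proofA}
\emph{Existence.} We use parallel transport three times.

{\bf 1.} Let $\mathcal U$ be the set of pairs $(\epsilon,x)$, with $x\in U_\epsilon$, at which \eqref{perturbed} is transverse for fixed $\epsilon$ and $\Omega|U_\epsilon$ is non-degenerate. These are open conditions. By the implicit function theorem, $\mathcal U$ is a manifold on which $\epsilon$ is a submersion. It carries the closed form $\Omega$ from $\mathcal X$, and it contains $\{0\}\times U_0$ by Lemma \ref{model}. Since $V$ is compact, its parallel transport over $[0,\epsilon]$ is defined for all small $\epsilon>0$. Choose such an $\epsilon$, and compose the transport with $G$. On the fibre of $\mathcal U$ the map $G$ is injective and symplectic, hence an injective immersion. We obtain an embedding $V\to M_{j_\epsilon}$ which preserves $\Omega$.

{\bf 2.} Choose paths of complex structures from $j_\epsilon$ to $j$ and from $\bar j_0$ to $\bar j$. Transport along them gives symplectomorphisms $M_{j_\epsilon}\to M_j$ and $\bar M_{\bar j_0}\to\bar M_{\bar j}$.

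{\bf 3.} On $M_j=\sym^n(\Sigma,j)$ the K\"ahler forms $\omega$ and $\Omega$ are cohomologous. So $\omega=\Omega+dd^cf$, with $f$ unique up to a constant. Transport for the form $\Omega+d(y\,d^cf)$ on $[0,1]\times M_j$ gives a symplectomorphism $(M_j,\Omega)\to(\sym^n(\Sigma),\omega)$. Treat $\bar M_{\bar j}$ in the same way.

Composing these symplectomorphisms with the embedding of step 1 and with $p$, we get an embedding $\iota\colon V\to\sym^n(\Sigma)$ and a circle bundle $\rho\colon V\to\sym^{n-1}(\bar\Sigma)$ such that
\[ \iota^*\omega=\Omega|V=\rho^*\bar\omega . \]
As $\dim V=2n-1$, the image $\widehat V_L$ of $(\iota,\rho)$ is Lagrangian. It satisfies (i) and (ii).

\emph{Independence of choices.} The choices were $\bar j_0$, $\epsilon$ and the two paths. In terms of Beltrami coefficients, the complex structures on a surface form a convex set, and so do those which are prescribed on $D_\pm$. Moreover, $\epsilon$ can always be decreased, and one value serves for a compact family of $\bar j_0$. So any two sets of choices are joined by a smooth path, with parameter $b\in[0,1]$.

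Carry out the construction over this path, and let $\mathcal V=\bigcup_b\{b\}\times V_b$. On the total spaces of the families, $G$ and $p$ preserve $\Omega$. The transports in steps 1 and 2 preserve it up to terms $dH\wedge db$, by Lemma \ref{transport}. Step 3 does not depend on $b$. Therefore
\[ \iota^*\omega-\rho^*\bar\omega=dH\wedge db\qquad\text{on }\mathcal V \]
for some function $H$. This says that the Lagrangians $(\iota,\rho)(V_b)$, which all satisfy (i) and (ii), form an exact isotopy. An exact isotopy of closed Lagrangians is Hamiltonian.

\emph{Smooth dependence.} Step 1 does not involve $(j,\bar j,\omega,\bar\omega)$, so we can keep it fixed. In step 2 use straight segments of Beltrami coefficients. The flows in steps 2 and 3 then depend smoothly on the data. \qed

\begin{Rk}\label{euler}
The values of $\psi$ at the centres of $D_\pm$ are sections of line bundles over $\bar M_{\bar j_0}$, and $V$ is the unit circle bundle of their ratio. Its Euler class is therefore zero if $L$ is non-separating, and $\pm(\eta_+-\eta_-)$ otherwise. This agrees with the structure theorem of \cite[Section 3.2]{P1}.
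\end{Rk}

\section{Lagrangian matching conditions}

Let $X_{br}$ be an elementary broken fibration over an annulus, as in \cite[Section 4]{P1}. Its boundary consists of bundles $Y$ and $\bar Y$ over $S^1$, with fibres $\Sigma$ and $\bar\Sigma$, related by fibrewise surgery along a torus or Klein bottle $Q\subset Y$. They share a sub-bundle $Y_0$ with fibre $\Sigma_0$, and $X_{br}$ is the union of $Y_0\times[0,1]$ and a tubular neighbourhood of the critical circle.

Choose complex structures on the fibres, and let $Y^{[n]}$ and $\bar Y^{[n-1]}$ be the relative symmetric products. For $w\in H^2(Y;\R)$, let $w^{[1]}\in H^2(Y^{[n]};\R)$ be the integral over $\Sigma$ of $w\cup z$, where $z$ is dual to the universal divisor. When $n=1$ the matching condition is $Q$ itself, so we take $n\geq2$.

\begin{ThmB}
Let $w$ and $\bar w$ be the restrictions to $Y$ and $\bar Y$ of a class in $H^2(X_{br};\R)$, and let $t>0$. Let $\Xi$ and $\bar\Xi$ be closed, fibrewise K\"ahler forms with
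\[ [\Xi]=w^{[1]}-t\,c_1(\Tv Y^{[n]}),\qquad [\bar\Xi]=\bar w^{[1]}-t\,c_1(\Tv\bar Y^{[n-1]}). \]
Suppose that, on the fibres, the coefficients of $\eta$ (or of $\eta_\pm$) are positive. Then there is a sub-bundle $\mathcal Q\subset Y^{[n]}\times_{S^1}\bar Y^{[n-1]}$, canonical up to isotopy, whose fibres are Lagrangians satisfying (i) and (ii). After $\Xi$ and $\bar\Xi$ are changed by exact forms vanishing on the fibres, $\mathcal Q$ is isotropic for $\Xi\oplus-\bar\Xi$.
\end{ThmB}

The positivity hypothesis and the adjustment of the forms are not written into the statement in \cite{P1}, but the proof there uses both.

\begin{proof}
\emph{The sub-bundle.} In genus $g$ one has $c_1(\sym^k)=(k+1-g)\eta-\theta$ \cite{Mac}. Hence the fibre classes are matching, with $t'=t$. Reduce the structure group of a neighbourhood of $Q$ to the group $\mathrm O(2)$ generated by the rotations and by $x_+\leftrightarrow x_-$; the reduction is unique up to isotopy. Our model is invariant under this group: a rotation changes the phase of $e_-$, and the exchange sends $\alpha$ to $1-\alpha$. (If the monodromy exchanges $C_+$ and $C_-$, then $m=0$.) We can therefore run Section \ref{proofA} in all fibres at once, with a single $\epsilon$. This gives $\mathcal Q$, and the choices again form a connected set.

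\emph{The form $\Xi-\bar\Xi$ is exact on $\mathcal Q$.} Over $\mathcal Q$ there is an isomorphism of symplectic vector bundles $\Tv Y^{[n]}\cong\Tv\bar Y^{[n-1]}\oplus(\ell\otimes\C)$, where $\ell$ is tangent to the circle fibres. So the real first Chern classes agree. A neighbourhood of the critical circle has $H^2=0$, so $w$ and $\bar w$ come from one compactly supported class on the interior of $Y_0$. The classes $z$ and $\bar z$ are the Chern classes of the universal line bundles formed from $E$ and $\bar E$, since these have the tautological sections $\phi$ and $\psi$. The two bundles coincide over $\Sigma_0$ throughout the construction. Hence $z=\bar z$ on $\mathcal Q\times_{S^1}Y_0$, and $w^{[1]}=\bar w^{[1]}$ on $\mathcal Q$.

\emph{Adjusting the forms.} Write $(\Xi-\bar\Xi)|\mathcal Q=d\gamma$. Then $\gamma$ is closed on each fibre $\widehat V_L$. We claim that $H^1(\widehat V_L;\R)$ is spanned by classes from the two symmetric products. If $L$ separates, this follows from the Gysin sequence and Remark \ref{euler}. If not, take a closed one--form $\zeta$ on $\Sigma$ which equals $d\vartheta_+$ on $N$. The closed one--form $(a,\varphi)\mapsto\int_\Sigma a\wedge\zeta$ on $X$ pulls back under $G$ to $\int_{\Sigma_0}a\wedge\zeta$. The latter is defined on all of $\mathcal X$, and is a non-zero constant on $R$ by Stokes' theorem. It thus detects the circle fibre, and the claim follows.

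We can now choose fibrewise closed one--forms $\gamma_1$ on $Y^{[n]}$ and $\gamma_2$ on $\bar Y^{[n-1]}$ such that $\gamma-\gamma_1+\gamma_2=df+H\,db$ on $\mathcal Q$, where $b\in S^1$. Using (i), extend $H$ to $Y^{[n]}$ and absorb $H\,db$ into $\gamma_1$. The required forms are $\Xi-d\gamma_1$ and $\bar\Xi-d\gamma_2$.
\end{proof}

\appendix
\section{Cohomology classes for a separating circle}

\subsection{Why the class must be changed}
When $L$ separates, the class assigned to $\bar\omega$ in \cite[Theorem A]{P1} reads $s(\eta_++\eta_-)+t\theta$.

\begin{Prop}\label{counter}
For that class, with $\Sigma=S^2$ and $n=5$, no Lagrangian satisfies (i) and (ii).
\end{Prop}
\begin{proof}
Here $\theta=0$. Suppose that such a Lagrangian exists, and let $V\subset\PS^5$ be the part lying over $\PS^2\times\PS^2$. Write $h,x,y\in H^2(V;\R)$ for the pullbacks of the three hyperplane classes. The Lagrangian condition gives $h=x+y$. It also gives $T\PS^5|V\cong\rho^*T(\PS^2\times\PS^2)\oplus\C$, so that $2e^h=e^x+e^y$ by comparison of Chern characters. These relations force $x+y=0$ and then $x^2=0$.

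By the Gysin sequence, $\ker\rho^*$ is the ideal generated by the Euler class, which must therefore be a non-zero multiple of $x+y$. But $x^2$ is not a multiple of $x+y$ in $\R[x,y]/(x^3,y^3)$.
\end{proof}

\subsection{Theorem A when $t'<t$}\label{small}
Run Section 3 with $t'$ in place of $t$. The resulting classes fall short by $(t-t')\theta$, which we restore as follows.

Given a reference connection $A_0$, write $A=A_0-2\pi\ii a$. The harmonic part $h$ of $a$ defines the Abel--Jacobi map to the torus $H^1(\Sigma;\R)/H^1(\Sigma;\Z)$. This torus is the same for $\bar\Sigma$, because $L$ separates. Let $\Theta$ be the pullback of the constant form $\int h\wedge h'$. It is closed on any family of moduli spaces, and depends only on the curvature of $A_0$. On each moduli space it is a semipositive $(1,1)$--form in the class $\theta$.

On $\bar E$ take $A_0$ to be $(\frac n2-n_+)$--standard, with $c(A_0)=\frac n2\nu$ on $\Sigma_0$. On $E$ take its extension over the neck, which has $c(A_0)=\frac n2\nu$ whatever the bidegree. Replace $\Omega$ everywhere by $\Omega+(t-t')\Theta$. On $U_\epsilon$ we use the form $\Theta$ of $(\Sigma,j_\epsilon)$ if $\epsilon>0$, and that of $(\bar\Sigma,\bar j_0)$ if $\epsilon\leq0$. The latter is pulled back from $U_0/S^1$, so \eqref{circle} and Lemma \ref{model} still hold. The proof in Section \ref{proofA} then applies unchanged, by the next lemma.

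\begin{Lem}
These Abel--Jacobi maps fit together smoothly at $\epsilon=0$.
\end{Lem}
\begin{proof}
Their coordinates are the integrals $\int a\wedge\zeta$, for harmonic forms $\zeta$ in fixed cohomology classes. Represent such a class by a closed form $\zeta_0$ on $\bar\Sigma$ which vanishes on $D_\pm$. For a function $g$ on $\bar\Sigma$, let $g_\pm$ be the Poisson integral of $g|\{r_\pm=\frac12\}$ minus its mean. Consider the equation
\[ d{*}(\zeta_0+dg)=\sum_\pm d{*}d\big(\chi(r_\pm)\,g_\mp(\tau/x_\pm)\big). \]
Each term on the right has compact support in its disc and integral zero. It is smooth in $\epsilon$, and vanishes for $\epsilon\leq0$, where $\tau=0$. Now $d{*}d$ maps the functions, modulo locally constant ones, isomorphically onto the two--forms of integral zero on each component. So for small $\epsilon$ there is a unique solution $dg$, smooth in $\epsilon$ and $\bar j_0$.

For $\epsilon\leq0$ the harmonic form is $\zeta=\zeta_0+dg$. For $\epsilon>0$, exactly as in Lemma \ref{glue}, it equals $\zeta_0+dg$ on $\Sigma_0$ and $dg_++dg_-$ on the neck. On the discs and the neck, $a$ is a radial function times $d\vartheta_\pm$, while $g_\pm$ has mean zero on every concentric circle. So in both cases $\int a\wedge\zeta=\int_{\Sigma_0}a\wedge(\zeta_0+dg)$, which is smooth.
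\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J.\,M. Baptista and I. Biswas, \emph{Abelian vortices with singularities}, arXiv:1207.0863.

\bibitem{Bra} S. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. 135 (1990), 1--17.

\bibitem{Don} S.\,K. Donaldson, \emph{Topological field theories and formulae of Casson and Meng--Taubes}, Geom. Topol. Monogr. 2 (1999), 87--102.

\bibitem{DS} S.\,K. Donaldson and I. Smith, \emph{Lefschetz pencils and the canonical class for symplectic four-manifolds}, Topology 42 (2003), 743--785.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, arXiv:1603.07026.

\bibitem{Gol} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986), 263--302.

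\bibitem{JW} L. Jeffrey and J. Weitsman, \emph{Bohr--Sommerfeld orbits in the moduli space of flat connections and the Verlinde dimension formula}, Comm. Math. Phys. 150 (1992), 593--630.

\bibitem{KW} J. Kazdan and F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.

\bibitem{Lee} Y.-J. Lee, \emph{Morse theory and Seiberg--Witten moduli spaces of 3-dimensional cobordisms, I}, arXiv:2412.20710.

\bibitem{Lek} Y. Lekili, \emph{Heegaard Floer homology of broken fibrations over the circle}, arXiv:0903.1773.

\bibitem{Mac} I.\,G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

\bibitem{MN} N. Manton and S. Nasir, \emph{Volume of vortex moduli spaces}, Comm. Math. Phys. 199 (1999), 591--604.

\bibitem{MT} I. Mundet i Riera and G. Tian, \emph{A compactification of the moduli space of twisted holomorphic maps}, Adv. Math. 222 (2009), 1117--1196.

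\bibitem{Ngu} T. Nguyen, \emph{Lagrangian correspondences and Donaldson's TQFT construction of the Seiberg--Witten invariants of 3-manifolds}, arXiv:1111.3672.

\bibitem{P1} T. Perutz, \emph{Lagrangian matching invariants for fibred four-manifolds: I}, Geom. Topol. 11 (2007), 759--828; arXiv:math/0606061.

\bibitem{P2} T. Perutz, \emph{Symplectic fibrations and the abelian vortex equations}, Comm. Math. Phys. 278 (2008), 289--306.

\bibitem{Ran} Z. Ran, \emph{A note on Hilbert schemes of nodal curves}, J. Algebra 292 (2005), 429--446.

\bibitem{Sal} D. Salamon, \emph{Seiberg--Witten invariants of mapping tori, symplectic fixed points, and Lefschetz numbers}, Turkish J. Math. 23 (1999), 117--143.

\bibitem{Ven} S. Venugopalan, \emph{Vortices on surfaces with cylindrical ends}, arXiv:1312.1074.

\end{thebibliography}

\end{document}
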